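\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\XX}{\mathcal X}
\newcommand{\bX}{\bar{\mathcal X}}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sus}{\mathcal S}
\newcommand{\Cov}{\mathcal C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bx}{\bar x}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}

\title[Frogs and spanning trees]{The susceptibility of the frog model\\ on finite graphs\\ through coarse-grained spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the frog model, sleeping particles are scattered with Poisson density $\lambda$ on a graph with $n$ vertices. A particle that is woken makes a prescribed number of random walk steps and wakes all those it finds. The susceptibility is the least number of steps for which one initial particle causes the whole graph to be visited. We prove that, with high probability, it is $O(\lambda^{-2}\log^2 n)$ on every connected graph of bounded degree. On every vertex-transitive graph it has the order of the time the particles would need to cover the graph if they were all awake from the start. This settles two conjectures from the work of Benjamini, Fontes, Hermon and Machado. Both results follow from a criterion for reversible Markov chains, which compares the density of the particles with that of the roots of a random spanning forest.
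\end{abstract}

\maketitle

\section{Results, background and heuristics}

Our goal is to determine how long the carriers of an infection must live for it to reach every site of a finite network. An obvious obstruction is the existence of a site that no particle ever approaches. We show that on vertex-transitive graphs this is the only obstruction, up to a constant factor, and we give a bound that holds without any symmetry. Our main tool is the coarse-graining of reversible chains proposed by Avena, Castell, Gaudilli\`ere and M\'elot \cite{ACGM} for the study of intertwining equations.

\subsection{The frog model and its susceptibility}\label{model}
Let $P$ be an irreducible stochastic matrix on a set $\XX$ with $n\geq2$ elements. We assume that it is reversible with respect to a positive measure $\mu$, which need not be normalized. Fix $\lambda>0$ and $o\in\XX$. The sites $x$ receive independent Poisson numbers of particles with means $\lambda\mu(x)$, and one more particle is planted at $o$. Each particle is given an independent trajectory of $P$ that starts from its site.

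For a lifetime $L$, the set \emph{infected from} $D\subset\XX$ is the smallest set that contains $D$ and that contains, together with any site, the positions at times $0,\dots,L$ of all the particles of this site. We consider two random times:
\begin{itemize}
\item the \emph{susceptibility} $\Sus$ is the least $L\geq1$ for which the set infected from $\{o\}$ is $\XX$;
\item the \emph{cover time} $\Cov$ is the least $L\geq1$ for which the positions at times $0,\dots,L$ of all the particles, woken or not, exhaust $\XX$.
\end{itemize}
Clearly $\Cov\leq\Sus$. When we speak of the frog model \emph{on a graph}, the graph is finite, simple and connected, $P$ is the simple random walk, and the Poisson numbers all have mean $\lambda$.

The model goes back to \cite{TW}, and to \cite{AMP} for mortal particles. Benjamini, Fontes, Hermon and Machado \cite{BFHM} found the order of $\Sus$ on tori of any dimension and on regular expanders. It is $\lambda^{-2}\log^2n$ on the cycle, and $\lambda^{-1}\log n$ on expanders and on tori of dimension at least three. Hermon \cite{He} treated regular trees of finite depth. The following conjectures, which we quote in substance, come from this line of work (see \cite{BFHM}, and the account of the second one in \cite{HS}).
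\begin{enumerate}
\item[(C1)] For fixed $\lambda$ and bounded degrees, $\Sus$ is at most polylogarithmic in $n$, and the order $\log^2n$ of the cycle is the worst case.
\item[(C2)] On vertex-transitive graphs, $\Sus$ has the same order as $\Cov$.
\end{enumerate}
We prove both (Theorems \ref{bounded} and \ref{transitive}). We know of no earlier polylogarithmic bound that covers all graphs of bounded degree, or even all the vertex-transitive ones.

\subsubsection*{Organization}
Sections \ref{notation} and \ref{forests} introduce the quantity in terms of which the results of Section \ref{results} are stated. Sections \ref{background} and \ref{heuristics} explain the difficulty and the way around it. Section \ref{prelim} collects preliminary estimates. Each of the three theorems is then proved in its own section, and an appendix adapts a known threshold theorem to Poisson processes.

\subsection{Dirichlet form, cuts and resolvent}\label{notation}
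We write $X$ for the chain with kernel $P$, and $P_x$, $E_x$ for its law and expectation when it starts from $x$. For functions on $\XX$ we set $\mu(f)=\sum_x\mu(x)f(x)$, $\bra{f,h}=\mu(fh)$, $\|f\|^2=\bra{f,f}$ and
\[
\EE(f)=\bra{f,(\Id-P)f}=\frac12\sum_{x,y}\mu(x)P(x,y)\bigl(f(x)-f(y)\bigr)^2 .
\]
The minimal cut is
\[
\kappa=\min_{\emptyset\neq B\subsetneq\XX}\ \sum_{x\in B,\,y\notin B}\mu(x)P(x,y).
\]
Given an integer $t\geq1$, we put $q=1/t$ and
\[
K_q=q(q\,\Id+\Id-P)^{-1}=q\sum_{s\geq0}(1+q)^{-s-1}P^s,
\qquad G_t(x,y)=\frac{tK_q(x,y)}{\mu(y)} .
\]
The matrix $K_q$ is stochastic and $G_t$ is symmetric. If $H_y$ is the hitting time of $y$, then
\begin{equation}\label{hit}
G_t(x,y)=E_x\bigl[(1+q)^{-H_y}\bigr]\,G_t(y,y)\leq G_t(y,y).
\end{equation}
A \emph{path} is a sequence $\gamma=(\gamma(0),\dots,\gamma(s))$ with $p(\gamma):=\prod_{i<s}P(\gamma(i),\gamma(i+1))>0$, and $s\geq0$ is its length. All the constants in this paper are absolute.

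\subsection{Random forests and the mass of a cell}\label{forests}
Give to a rooted spanning forest of $\XX$, oriented towards its roots, a weight equal to the product of a factor $q$ for each root and a factor $P(x,y)$ for each edge $(x,y)$. Let $\Phi$ be a forest drawn proportionally to these weights. Its root set $\rho(\Phi)$ is determinantal with kernel $K_q$ (see \cite{AG,ACGM}). In particular $x$ is a root with probability $K_q(x,x)$, and the mean number of roots is
\[
m(t)=\sum_xK_q(x,x)=\sum_{j=0}^{n-1}\frac1{1+t\xi_j},
\]
where the $\xi_j$ are the eigenvalues of $\Id-P$. Thus $\mu(x)/K_q(x,x)$ is the mass per root near $x$. We define the \emph{cell mass} on time scale $t$ by
\begin{equation}\label{defr}
r(t)=\min\Bigl\{\kappa t,\ \min_x\frac{\mu(x)}{K_q(x,x)}\Bigr\}.
\end{equation}
Until it saturates, it grows at least diffusively:

\begin{prop}\label{growth}
We have $r(1)=\kappa$ and, for all integers $t,J\geq1$,
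\[
r(J^2t)\geq\min\Bigl\{\frac{J\,r(t)}{72},\ \frac{\mu(\XX)}2\Bigr\}.
\]
\end{prop}
\noindent{\it Proof:} See Section \ref{interfaces}.

\subsection{Main results: three bounds on the susceptibility}\label{results}

\subsubsection{Reversible chains}
\begin{theo}\label{main}
There are constants $c,C>0$ such that the following holds for every chain as in Section \ref{model} and every integer $t\geq1$, with $r=r(t)$.
\begin{enumerate}
\item Let $D\subset\XX$ satisfy $\mu(D)\geq r/28$ and let $y\in\XX$. With lifetime $7t$, and without using the planted particle, $y$ is infected from $D$ with probability at least $1-ne^{-c\lambda r}$.
\item If $\lambda r\geq C\log n$, then
\[
\Prob(\Sus\leq7t)\geq1-\frac{C}{\lambda r}\geq 1-\frac1{\log n}.
\]
\end{enumerate}
\end{theo}
\noindent{\it Proof:} See Section \ref{proofmain}.

\noindent{\it Comment:} The hypothesis $\lambda r\geq C\log n$ makes two requirements. The particles must everywhere outnumber the roots of $\Phi$ by a factor $C\log n$. And, if they all moved for $t$ steps, they would cross each cut at least $C\log n$ times on average. Nothing is assumed about mixing or volume growth.

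\subsubsection{Graphs of bounded degree}
\begin{theo}\label{bounded}
There is a constant $C'$ such that, on any graph with $n\geq2$ vertices and degrees at most $d$, and for any $\lambda\geq C'dn^{-1}\log n$,
\[
\Prob\Bigl(\Sus\leq C'\Bigl\lceil\frac{d\log n}{\lambda}\Bigr\rceil^2\Bigr)\geq1-\frac1{\log n}.
\]
\end{theo}
\noindent{\it Proof:} See Section \ref{proofbounded}.

\noindent{\it Comment:} This proves (C1). The cycle shows that the dependence on $n$ and $\lambda$ is optimal. We make no such claim for the dependence on $d$.

\subsubsection{Vertex-transitive graphs}
On such a graph, and for $\lambda n>\log n$, let
\[
t_\lambda=\min\bigl\{t\geq1:\ m(t)\log n\leq\lambda n\bigr\}.
\]
\begin{theo}\label{transitive}
There are constants $c'',C''>0$ such that, for any $\delta\in(0,1)$,
\[
\Prob\bigl(c''\delta^2\,t_\lambda\leq\Cov\leq\Sus\leq C''t_\lambda\bigr)\longrightarrow1
\qquad\text{as }n\to\infty,
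\]
uniformly over all vertex-transitive graphs with $n$ vertices and all $\lambda\geq n^{-1+\delta}$.
\end{theo}
\noindent{\it Proof:} See Section \ref{prooftransitive}.

\noindent{\it Comment:} This proves (C2), with no restriction on the degree. It also shows that the order of $\Sus$ depends on the graph only through its spectrum. The new part is the upper bound on $\Sus$. Lower bounds of this kind are in \cite{BFHM}, and we include a proof for completeness. We do not identify the leading constant, which \cite{BFHM} does for tori of dimension at least two.

\subsection{Directed and undirected connectivity}\label{background}
Suppose that a particle were woken as soon as any point of its trajectory is infected. We would then be asking whether a random hypergraph is connected. As in Karger's sampling theorem \cite{Ka}, this holds once the cuts have mean size of order $\log n$. Polylogarithmic bounds for a related symmetric model, in which moving particles become acquainted when they meet, are proved in \cite{BH}.

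In the frog model a trajectory can be used only from its starting point. The infection then stops at any set that none of its own particles leaves, and there are too many sets for a union bound. Nor can one argue by local exploration on a general graph. If the graph looks like a tree around an edge, an infection that fails to cross this edge may have to travel through most of the graph before it gets another chance.

\subsection{Coarse-graining and determinantal trees}\label{heuristics}
We look instead for a \emph{relay} from $D$ to $y$. This is a sequence of paths in which the first starts in $D$, each of the others starts on its predecessor, and the last visits $y$. By the theorem on fractional expectation thresholds \cite{ALWZ,FKNP,PP,Be}, it is enough to construct a random relay that is no more likely to contain any given paths than a Poisson cloud of density $O(1/r)$. The cloud of density $O(r^{-1}\log n)$ then contains some relay.

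To construct it we follow \cite{ACGM}. There the chain is reduced, on time scale $1/q$, to a set of well distributed points $\bx$. Each point stands for the local equilibrium $K_q(\bx,\cdot)$, and overlaps are recorded in the Gram matrix of these measures. We use a truncated and smoothed version of this Gram matrix as a system of conductances, and we draw a determinantal spanning tree of the resulting network. The branch that joins $D$ to $y$ visits each coarse point at most once, and it is lifted to a relay with one path per point. The determinantal structure gives the product bound that we need.

The points of \cite{ACGM} are the roots of $\Phi$. On a vertex-transitive graph the sum of their local equilibria is, on average, exactly $K_q(o,o)\mu$. However the roots leave occasional large gaps, which particles with a bounded lifetime cannot cross. We therefore replace them by a Fekete-type configuration, for which the same identity holds at every site up to a factor two.

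\section{Preliminary results}\label{prelim}
In Sections \ref{prelim} and \ref{proofmain} the integer $t$ is fixed, and we write
\[
K=K_q,\qquad G=G_t,\qquad r=r(t),\qquad g=t/r,\qquad b=61\geq3e^3.
\]
By \eqref{defr} and \eqref{hit}, $G(x,y)\leq g$ for all $x$ and $y$. We also have, entry by entry,
\begin{equation}\label{trunc}
\sum_{s<3t}P^s\leq e^3\,tK .
\end{equation}

\subsection{Interfaces and proof of Proposition \ref{growth}}\label{interfaces}
\begin{lem}\label{interface}
If $\psi:\XX\to[0,1]$ is such that $\{\psi>1/2\}$ is neither empty nor equal to $\XX$, then
\[
t\,\EE(\psi)+\|\psi\wedge(1-\psi)\|^2\geq r/16 .
\]
\end{lem}
\begin{proof}
Let $h=\psi\wedge(1-\psi)$, so that $\EE(h)\leq\EE(\psi)$. The function $G(\cdot,z)$ represents evaluation at $z$ for the scalar product associated with $\EE+q\|\cdot\|^2$. By the Cauchy--Schwarz inequality,
\[
h(z)^2\leq G(z,z)\bigl(\EE(h)+q\|h\|^2\bigr)\leq\frac{t\,\EE(\psi)+\|h\|^2}{r}.
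\]
This concludes if $h(z)\geq1/4$ for some $z$. Otherwise $\psi$ varies by at least $1/2$ along each edge that leaves $\{\psi>1/2\}$, and $t\,\EE(\psi)\geq t\kappa/4\geq r/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
The equality $r(1)=\kappa$ holds because $\kappa\leq\mu(x)$ for all $x$. Let $t'=J^2t$. Since $\kappa t'\geq J^2r$, we only have to bound $\mu(x)/K_{1/t'}(x,x)$ from below. This ratio is $t'/M$, where $\phi=G_{t'}(\cdot,x)$ and $M=\phi(x)$. We have $\mu(\phi)=t'$ and $\EE(\phi)\leq M$.

If $\min\phi>M/2$, then $t'/M\geq\mu(\XX)/2$. Otherwise let $\psi_i$, for $1\leq i\leq J$, be the function $2J\phi/M-J-i+1$ truncated to $[0,1]$. Each $\psi_i$ takes both values $0$ and $1$. Along any edge, the absolute increments of the $\psi_i$ add up to at most $2J/M$ times that of $\phi$. Hence $\sum_i\EE(\psi_i)\leq4J^2/M$. The sets $\{0<\psi_i<1\}$ are disjoint subsets of $\{\phi>M/2\}$, whose mass is at most $2t'/M$. Summing Lemma \ref{interface} over $i$ gives
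\[
\frac{Jr}{16}\leq\frac{4t'}M+\frac{t'}{2M},
\]
that is, $t'/M\geq Jr/72$.
\end{proof}

We will need a smoothing kernel that uses at most $t$ steps, namely $Q=\frac1t\sum_{s=1}^tP^s$. It is stochastic and self-adjoint.

\begin{lem}\label{cutQ}
For all $B\subset\XX$, $\ \bra{\ind_B,Q\ind_{B^c}}\geq\frac1{32}\min\{\mu(B),\mu(B^c),r\}$.
\end{lem}
\begin{proof}
Let $\xi$ be an eigenvalue of $\Id-P$. If $\xi\leq1$, then for $1\leq s\leq t$
\[
1-(1-\xi)^s\geq\frac{s\xi}{1+s\xi}\geq\frac st\cdot\frac{t\xi}{1+t\xi}.
\]
If $\xi>1$, then $\sum_{s=1}^t(1-\xi)^s\leq0$. It follows that $\Id-Q\geq\frac12(\Id-K)$ as quadratic forms. With $\psi=K\ind_B$, the spectral decomposition then gives
\[
2\bra{\ind_B,Q\ind_{B^c}}\geq\bra{\ind_B,(\Id-K)\ind_B}=t\,\EE(\psi)+\|\ind_B-\psi\|^2 .
\]
If $\psi\leq1/2$ everywhere, the right-hand side is at least $\mu(B)/4$. If $\psi>1/2$ everywhere, it is at least $\mu(B^c)/4$. In the remaining case Lemma \ref{interface} applies, and $|\ind_B-\psi|\geq\psi\wedge(1-\psi)$.
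\end{proof}

\subsection{Local times and range}
Let $V_z$ be the number of times $s<3t$ for which $X_s=z$, and let $R=\{z:V_z>0\}$.

\begin{lem}\label{range}
For all $x\in\XX$,
\[
E_x[V_x]\leq b\,g\mu(x),\qquad
E_x\Bigl[\sum_z\frac{V_z^2}{\mu(z)}\Bigr]\leq2bgt,\qquad
E_x\Bigl[\frac1{\mu(R)}\Bigr]\leq\frac{14}r .
\]
\end{lem}
\begin{proof}
By \eqref{trunc}, $E_z[V_z]\leq e^3g\mu(z)$. The Markov property gives $E_x[V_z^2]\leq2E_x[V_z]E_z[V_z]$, and the second bound follows from $\sum_zV_z=3t$. For the third one, use $9t^2\leq\mu(R)\sum_zV_z^2/\mu(z)$.
\end{proof}

\subsection{Well distributed points}
\begin{lem}\label{net}
There are integers $k_x\geq0$, $x\in\XX$, such that
\[
\mu\leq r\sum_xk_xK(x,\cdot)\leq2\mu .
\]
Equivalently, $U=\frac1g\sum_xk_xG(\cdot,x)$ takes its values in $[1,2]$.
\end{lem}
\begin{proof}
Choose non-negative integers $k_x$ that minimize
\[
\frac1{2g}\sum_{x,y}k_xk_yG(x,y)-\frac32\sum_xk_x .
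\]
The minimum is attained because $G$ has positive entries. Increasing $k_z$ by one shows that $U(z)+G(z,z)/(2g)\geq3/2$, so $U(z)\geq1$. If $k_z\geq1$, decreasing it by one shows that $U(z)-G(z,z)/(2g)\leq3/2$, so $U(z)\leq2$. If $k_z=0$, then $(1+q)U(z)=PU(z)$, and $U$ cannot reach its maximum at $z$.
\end{proof}

\subsection{Determinantal trees with small marginals}
The next lemma is a form of the maximum entropy rounding of \cite{AGMOS}.

\begin{lem}\label{tree}
Consider a finite graph with at least two vertices and with edge weights $\Gamma(e)>0$, in which every cut has weight at least $\bar\kappa>0$. It has a random spanning tree $T$ such that, for all distinct edges $e_1,\dots,e_j$,
\[
\Prob(e_1,\dots,e_j\in T)\leq\prod_{i=1}^j\frac{4\Gamma(e_i)}{\bar\kappa}.
\]
\end{lem}
\begin{proof}
For edge lengths $\ell_e\geq0$ and a spanning tree $\tau$, let $\ell(\tau)=\sum_{e\in\tau}\ell_e$. Set
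\[
\Psi(\ell)=\log\sum_\tau e^{-\ell(\tau)}+\frac4{\bar\kappa}\sum_e\Gamma(e)\ell_e .
\]
Let $N(v)$ be the number of connected components left by the edges with $\ell_e\leq v$. If $N(v)\geq2$, the boundary of each component is a cut, so that $\sum_{e:\ell_e>v}\Gamma(e)\geq N(v)\bar\kappa/2$. By Kruskal's algorithm,
\[
\min_\tau\ell(\tau)=\int_0^\infty(N(v)-1)\,dv\leq\frac2{\bar\kappa}\sum_e\Gamma(e)\ell_e .
\]
Hence $\Psi(\ell)\geq\frac2{\bar\kappa}\sum_e\Gamma(e)\ell_e$, and $\Psi$ has a minimizer $\ell$. Draw $T$ with probabilities proportional to $e^{-\ell(\tau)}$. The condition $\partial\Psi/\partial\ell_e\geq0$ reads $\Prob(e\in T)\leq4\Gamma(e)/\bar\kappa$. By the transfer current theorem \cite{BP}, the edges of $T$ form a determinantal process with a positive semi-definite kernel. Hadamard's inequality concludes.
\end{proof}

\subsection{Spread sets and Poisson processes}
\begin{prop}\label{spread}
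There is a constant $C_0$ with the following property. Let $\Omega$ be a finite set, let $\theta:\Omega\to(0,\infty)$, $n\geq2$ and $\varepsilon\in(0,1)$. Let $\HH$ be a random subset of $\Omega$ with at most $n$ elements and such that
\[
\Prob(F\subset\HH)\leq\prod_{\gamma\in F}\theta(\gamma)\qquad\text{for all }F\subset\Omega .
\]
Then a Poisson process on $\Omega$ with intensity at least $C_0\log(n/\varepsilon)\,\theta$ contains one of the possible values of $\HH$ with probability at least $1-\varepsilon$.
\end{prop}
\noindent This is a reformulation of Bell's version \cite{Be} of the Park--Pham theorem. The reduction is given in the appendix.

\section{Proof of Theorem \ref{main}}\label{proofmain}
Fix $D$ and $y$ as in point (1).

\subsection{The coarse network}
Let $\bX$ consist of $k_x$ nodes placed at each site $x$, with $k_x$ given by Lemma \ref{net}, and of one more node $\bar y$ placed at $y$. Nodes at the same site are regarded as distinct, but we also write $\bx$ for the site of the node $\bx$. Set
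\[
u(x)=\frac{\text{number of nodes at }x}{g\,\mu(x)} .
\]
Then $tKu=U+G(\cdot,y)/g$, so that
\begin{equation}\label{potential}
1\leq tKu\leq3 .
\end{equation}
Let $A=256b^3$. A path $\alpha$ of length $s$ is called \emph{good} if $s<3t$ and
\begin{enumerate}
\item[(G1)] $\sum_{i=0}^su(\alpha(i))\leq A$;
\item[(G2)] $\alpha$ visits its endpoint $\alpha(s)$ at most $Ag\mu(\alpha(s))$ times.
\end{enumerate}
Write $\overleftarrow\alpha$ for the reversed path. For $\bx\in\bX$ we define
\begin{equation}\label{defw}
w_{\bx}(z)=\frac1{g\mu(z)}\sum_{\alpha}p(\alpha)=\frac1{g\mu(\bx)}\sum_\alpha p(\overleftarrow\alpha),
\end{equation}
where the sums run over the good paths from $\bx$ to $z$, and the second equality is reversibility. This is a truncated analogue of the density of $rK(\bx,\cdot)$. Let $w=\sum_{\bx\in\bX}w_{\bx}$.

\begin{lem}\label{weights}
We have $1/2\leq w\leq b$, and $\mu(w_{\bx})\geq r$ for all $\bx\in\bX$.
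\end{lem}
\begin{proof}
Let $Y=\sum_{s<3t}u(X_s)$. By \eqref{trunc} and \eqref{potential}, $E_z[Y]\leq b$ for all $z$. The Markov property then gives $E_z[Y^2]\leq2b^2$. Since $(1+q)^{-3t}\leq1/8$,
\[
1\leq tKu(z)\leq E_z[Y]+(1+q)^{-3t}P^{3t}(tKu)(z)\leq E_z[Y]+3/8 .
\]
By the second expression in \eqref{defw}, $w(z)$ is the mean under $P_z$ of the sum of $u(X_s)$ over those $s$ for which $(X_s,\dots,X_0)$ is good. Thus $w(z)\leq E_z[Y]\leq b$. All the $s<3t$ are counted on the event $\{Y\leq A,\ V_z\leq Ag\mu(z)\}$. By Markov's inequality and Lemma \ref{range}, this event fails with probability at most $2b/A$. The Cauchy--Schwarz inequality yields
\[
w(z)\geq\frac58-\sqrt{2b^2\cdot\frac{2b}A}=\frac12 .
\]
By the first expression in \eqref{defw}, $g\mu(w_{\bx})$ is the mean number, under $P_{\bx}$, of times $s$ for which $(X_0,\dots,X_s)$ is good. Among the times $s<3t$, at most $3t\,\ind_{\{Y>A\}}$ violate (G1), and at most $\sum_zV_z^2/(Ag\mu(z))$ violate (G2). By Lemma \ref{range}, $g\mu(w_{\bx})\geq3t-5bt/A\geq t$.
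\end{proof}

We add a source node $\partial$, with $w_\partial=\ind_D$. Two distinct nodes of $\bX\cup\{\partial\}$ are joined by an edge of weight
\[
\Gamma(\bx,\bx')=\bra{w_{\bx},Qw_{\bx'}}
\]
whenever this symmetric quantity is positive.

\begin{lem}\label{coarsecut}
Every cut of this network has weight at least $\eta r/512$, with $\eta=1/(56(b+1))$.
\end{lem}
\begin{proof}
Let $f$ and $f'$ be the sums of the $w_{\bx}$ over the two sides of the cut, so that its weight is $\bra{f,Qf'}$. By Lemma \ref{weights}, $1/2\leq f+f'\leq b+1$, and both $\mu(f)$ and $\mu(f')$ are at least $r/28$. With $B=\{f\geq1/4\}$ we have $f\geq\frac14\ind_B$ and $f'\geq\frac14\ind_{B^c}$. If $\mu(B)\leq\eta r$, then
\[
\bra{f,Qf'}\geq\tfrac14\bra{Qf,\ind_{B^c}}\geq\tfrac14\bigl(\mu(f)-(b+1)\mu(B)\bigr)\geq\frac r{224}.
\]
If $\mu(B^c)\leq\eta r$, the same bound follows by exchanging the roles of $f$ and $f'$. In the remaining case, $\bra{f,Qf'}\geq\frac1{16}\bra{\ind_B,Q\ind_{B^c}}\geq\eta r/512$ by Lemma \ref{cutQ}.
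\end{proof}

\subsection{A random relay}
We first expand each conductance as a sum over paths.
\begin{itemize}
\item A \emph{departure} from $\bx\in\bX$ is a good path $\alpha$ that starts at $\bx$. Its weight is $p(\alpha)/g$. A departure from $\partial$ is a path reduced to one site $z\in D$, with weight $\mu(z)$. In both cases the departures from $\bx$ that end at $z$ have total weight $\mu(z)w_{\bx}(z)$.
\item An \emph{arrival} at $\bx\in\bX$ is a path $\beta$ that ends at $\bx$, with a marked time $s\in\{1,\dots,t\}$, such that the reversal of the part of $\beta$ from time $s$ onwards is good. Its weight is $p(\beta)/(tg\mu(\bx))$. By \eqref{defw}, the arrivals at $\bx$ that start from $z$ have total weight $Qw_{\bx}(z)$.
\item A \emph{link} from $\bx$ to $\bx'$ is a departure from $\bx$ together with an arrival at $\bx'$ that starts where the departure ends. Its weight is the product of their weights. The links from $\bx$ to $\bx'$ thus have total weight $\Gamma(\bx,\bx')$.
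\end{itemize}

Draw the tree $T$ of Lemma \ref{tree} on the coarse network. Let $\partial=\bx_0,\bx_1,\dots,\bx_N=\bar y$ be its branch from $\partial$ to $\bar y$. Given $T$, choose independently for each $1\leq i\leq N$ a link $(\alpha_{i-1},\beta_i)$ from $\bx_{i-1}$ to $\bx_i$, with probability proportional to its weight. Distinct steps of the branch use distinct edges. So Lemmas \ref{tree} and \ref{coarsecut} give, with $C_1=2048/\eta$ and for any links $l_1,\dots,l_j$,
\begin{equation}\label{links}
\Prob(l_1,\dots,l_j\text{ are chosen at distinct steps})\leq\prod_{i=1}^j\frac{C_1}r\,\mathrm{weight}(l_i).
\end{equation}

Let $\Omega$ be the set of paths of length $7t$. For $1\leq i\leq N$, build $\gamma_i\in\Omega$ by following $\beta_i$, then $\alpha_i$ if $i<N$, and then an independent run of the chain up to time $7t$. This is possible because $\beta_i$ and $\alpha_i$ have lengths less than $4t$ and $3t$. The path $\gamma_1$ starts in $D$, each $\gamma_{i+1}$ starts on $\gamma_i$, and $\gamma_N$ visits $y$. Hence $(\gamma_1,\dots,\gamma_N)$ is a relay.

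Among its subsequences that are still relays from $D$ to $y$, choose a shortest one by some fixed rule. Let $\HH$ be the set of its paths. They have distinct starting points, since otherwise the earlier of two paths with the same starting point could be skipped. In particular $|\HH|\leq n$. Each $\gamma\in\HH$ has an index $i(\gamma)$ in the original relay and a rank $\pos(\gamma)$ in the subsequence. By minimality, for $\gamma,\gamma'\in\HH$,
\begin{equation}\label{chordless}
\gamma'\text{ starts on }\gamma\quad\Longrightarrow\quad\pos(\gamma')\leq\pos(\gamma)+1 .
\end{equation}

\subsection{Inclusion probabilities}
\begin{lem}\label{inclusion}
There is a constant $C_2$ such that, for all $F\subset\Omega$,
\[
\Prob(F\subset\HH)\leq\prod_{\gamma\in F}\frac{C_2}r\,\mu(\gamma(0))\,p(\gamma).
\]
\end{lem}
\begin{proof}
On the event $\{F\subset\HH\}$, define a partial injection $\sigma$ of $F$ into itself by setting $\sigma(\gamma)=\gamma'$ when $i(\gamma')=i(\gamma)+1$. In that case $\gamma'$ starts on $\gamma$ and $\pos(\gamma')=\pos(\gamma)+1$.

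We first show that $\sigma$ can take at most $4^{|F|}$ values. Suppose that two outcomes give maps $\sigma$ and $\sigma'$ with the same domain and the same image, and let $\pos$ refer to the first outcome. For $\gamma$ in the domain, $\sigma'(\gamma)$ starts on $\gamma$, so \eqref{chordless} gives
\[
\pos(\sigma'(\gamma))\leq\pos(\gamma)+1=\pos(\sigma(\gamma)).
\]
The two sides have the same sum over the domain. They are therefore equal, and $\sigma'=\sigma$. Thus $\sigma$ is determined by two subsets of $F$.

Now fix $\sigma$. We take a union bound over the following data, for each $\gamma\in F$ and with $i=i(\gamma)$:
\begin{itemize}
\item the node $\bx_i$ and the arrival $\beta_i$, which is an initial piece of $\gamma$;
\item either the fact that $i=N$, or the departure $\alpha_i$, which is the next piece of $\gamma$;
\item if $\gamma$ is not in the image of $\sigma$, the node $\bx_{i-1}$ and the departure $\alpha_{i-1}$;
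\item if $\gamma$ is not in the domain of $\sigma$ and $i<N$, the node $\bx_{i+1}$ and the arrival $\beta_{i+1}$.
\end{itemize}
These data specify one incoming link for each $\gamma\in F$. They also specify one outgoing link for each $\gamma$ outside the domain of $\sigma$ with $i(\gamma)<N$. By the definition of $\sigma$, all these links are chosen at distinct steps. We bound their probability by \eqref{links}, and we multiply by the probability that the final independent runs produce the remaining pieces of the paths of $F$.

For each $\gamma$, the factors $p(\cdot)$ of its arrival, of its departure and of its remaining piece multiply to $p(\gamma)$. Its incoming link brings a factor $C_1/r$. We sum the other factors separately for each $\gamma$, dropping all the constraints between different paths except those imposed by $\sigma$.

\emph{The arrival.} Summing $1/(tg\mu(\bx_i))$ over the node, the marked time $s$ and the length $s'$ of $\beta_i$ gives
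\[
\frac1t\sum_{s=1}^t\sum_{s'\geq s}u(\gamma(s'))\,\ind\bigl\{(\gamma(s'),\dots,\gamma(s))\text{ is good}\bigr\}\leq A .
\]
Indeed, for each $s$ we can apply (G1) to the largest $s'$ that contributes.

\emph{The departure, when $\sigma(\gamma)=\gamma'$.} Given the arrival, $\alpha_i$ is a good piece of $\gamma$ with a known starting time, and it ends at $\gamma'(0)$. Condition (G2), applied to the longest such piece, shows that there are at most $Ag\mu(\gamma'(0))$ of them. Each brings a factor $1/g$, so the sum is at most $A\mu(\gamma'(0))$.

\emph{The departure, when $\gamma$ is not in the domain of $\sigma$.} The case $i=N$ contributes $1$. Otherwise there are at most $3t$ choices for $\alpha_i$, each with a factor $1/g$. The arrivals that start from its endpoint $z$ have total weight $Qw(z)\leq b$, and the outgoing link brings a factor $C_1/r$. Since $t=gr$, the sum is at most $1+3bC_1$.

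\emph{The previous departure, when $\gamma$ is not in the image of $\sigma$.} The departures that end at $\gamma(0)$, from all nodes including $\partial$, have total weight at most $(b+1)\mu(\gamma(0))\leq A\mu(\gamma(0))$.

Each $\gamma\in F$ thus receives exactly one factor $A\mu(\gamma(0))$, either from its predecessor under $\sigma$ or from the last sum. Summing over $\sigma$ proves the lemma with $C_2=4C_1A^2(1+3bC_1)$.
\end{proof}

\subsection{Conclusion}
The first $7t$ steps of the particles, the planted one excepted, form a Poisson process on $\Omega$ with intensity $\lambda\mu(\gamma(0))p(\gamma)$. If it contains a possible value of $\HH$, then $y$ is infected from $D$. Let $c=1/(C_0C_2)$ and $\varepsilon=ne^{-c\lambda r}$. Point (1) is empty if $\varepsilon\geq1$. Otherwise it follows from Lemma \ref{inclusion} and Proposition \ref{spread}.

For point (2), split the Poisson particles into two independent families of density $\lambda/2$. Call a particle \emph{wide} if the sites it visits before time $3t$ have total mass at least $r/28$. By Lemma \ref{range} and Markov's inequality, a particle is wide with probability at least $1/2$, wherever it starts. Let $R$ be the set visited before time $3t$ by the planted particle. The probability that no wide particle of the first family starts in $R$ is at most
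\[
E_o\bigl[e^{-\lambda\mu(R)/4}\bigr]\leq E_o\Bigl[\frac4{\lambda\mu(R)}\Bigr]\leq\frac{56}{\lambda r}.
\]
If there is such a particle, pick one and let $D$ be the set it visits before time $3t$. This set is infected from $o$ and is independent of the second family. Applying point (1) to the second family and to every $y$, we get
\[
\Prob(\Sus>7t)\leq\frac{56}{\lambda r}+n^2e^{-c\lambda r/2}.
\]
Let $C=56+8/c$. If $\lambda r\geq C\log n$, the last term is at most $e^{-c\lambda r/4}\leq4/(c\lambda r)$, and point (2) follows. \qed

\section{Proof of Theorem \ref{bounded}}\label{proofbounded}
The simple random walk is reversible with respect to $\mu(x)=\deg(x)/d\leq1$. Removing particles can only increase $\Sus$, so it is enough to treat the model with means $\lambda\mu(x)$. Each edge has conductance $1/d$. Hence $\kappa\geq1/d$ and $\mu(\XX)\geq n/d$, and Proposition \ref{growth} gives
\[
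r(J^2)\geq\min\Bigl\{\frac J{72d},\ \frac n{2d}\Bigr\}.
\]
Take $J=\lceil72C\rceil\,\lceil d\lambda^{-1}\log n\rceil$, with $C$ as in Theorem \ref{main}. If $\lambda n\geq2Cd\log n$, then $\lambda r(J^2)\geq C\log n$. So $\Sus\leq7J^2$ with probability at least $1-1/\log n$, and $C'=7\lceil72C\rceil^2$ is suitable. \qed

\section{Proof of Theorem \ref{transitive}}\label{prooftransitive}
Here $\mu\equiv1$. The edge-connectivity of a connected vertex-transitive graph is equal to its degree \cite{Ma}, so $\kappa=1$. For all $x$ we have $K_{1/t}(x,x)=m(t)/n$, and this is at least $1/(1+t)\geq1/(2t)$. Therefore
\begin{equation}\label{rm}
\frac n{2m(t)}\leq r(t)\leq\frac n{m(t)} .
\end{equation}
We take $n$ large enough, depending on $\delta$ only, for $\lambda n\geq2C\log n$ to hold.

\subsection{Upper bound}
By \eqref{rm}, $\lambda r(t_\lambda)\geq\frac12\log n$. With $J=\lceil144C\rceil$, Proposition \ref{growth} gives $\lambda r(J^2t_\lambda)\geq C\log n$. By Theorem \ref{main}, $\Sus\leq7J^2t_\lambda$ with probability at least $1-1/\log n$.

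\subsection{Lower bound}
Let now $J=\lceil800/\delta\rceil$. We show that $\Cov\geq t_\lambda/J^2$ with high probability. This is obvious if $t_\lambda\leq J^2$. Otherwise let $L\geq1$ be the largest integer such that $J^2L<t_\lambda$. By \eqref{rm},
\[
r(J^2L)<\lambda^{-1}\log n\leq n/2,
\]
and Proposition \ref{growth} forces $\lambda r(L)\leq72J^{-1}\log n$.

Let $R_L=\{X_0,\dots,X_L\}$ and $a=E_o|R_L|$. With $q=1/L$, \eqref{hit} and \eqref{rm} give
\[
a\leq e\sum_yE_o\bigl[(1+q)^{-H_y}\bigr]=\frac e{K_q(o,o)}\leq2e\,r(L).
\]
Hence $\lambda a\leq\frac\delta2\log n$ and $a\leq n^{1-\delta}\log n$. The Markov property at the hitting times also gives $E_o[|R_L|^2]\leq2a^2$.

Set $h(y,y')=\sum_xP_x(y,y'\in R_L)$. By transitivity,
\[
h(y,y')\leq h(y,y)=a,\qquad\sum_{y,y'}h(y,y')\leq2na^2 .
\]
Let $Z$ be the set of vertices that no Poisson particle visits up to time $L$. Then $\Prob(y\in Z)=e^{-\lambda a}$ and $\Prob(y,y'\in Z)=e^{-2\lambda a+\lambda h(y,y')}$. By Chebyshev's inequality and the convexity of the exponential,
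\[
\Prob(Z=\emptyset)\leq\frac1{n^2}\sum_{y,y'}\bigl(e^{\lambda h(y,y')}-1\bigr)
\leq\frac{e^{\lambda a}}{an^2}\sum_{y,y'}h(y,y')\leq2n^{-\delta/2}\log n .
\]
Given $Z\neq\emptyset$, a uniformly chosen point of $Z$ is uniform on $\XX$ and independent of the planted particle. This particle visits it by time $L$ with probability $a/n$. We conclude that $\Prob(\Cov\leq L)\leq3n^{-\delta/2}\log n$. Since $L+1\geq t_\lambda/J^2$, the proof is complete. \qed

\appendix
\section{Proof of Proposition \ref{spread}}
The main theorem of \cite{Be} provides a constant $C_B$ with the following property. Let $\mathcal F$ be a family of subsets of a finite set, each with at most $n$ elements, and let $\varepsilon,\zeta\in(0,1)$. Assume that $\mathcal F$ is not $\zeta$-small. This means that $\sum_{F\in\mathcal G}\zeta^{|F|}>1/2$ for every family $\mathcal G$ such that each member of $\mathcal F$ contains a member of $\mathcal G$. Keep each element independently with probability $\pi=C_B\,\zeta\log(n/\varepsilon)$, assumed to be at most $1$. Then the kept set contains a member of $\mathcal F$ with probability at least $1-\varepsilon$.

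Choose $\zeta\in(0,1)$ with $\zeta\leq\min\theta$ and $\pi\leq1/2$. Replace each $\gamma\in\Omega$ by $n_\gamma=\lceil\theta(\gamma)/\zeta\rceil\leq2\theta(\gamma)/\zeta$ copies. Lift $\HH$ to a set $\tilde\HH$ by choosing, independently and uniformly, one copy of each of its elements. Then $\Prob(F\subset\tilde\HH)\leq\zeta^{|F|}$ for every set $F$ of copies. By a union bound, the family of the possible values of $\tilde\HH$ is not $\zeta$-small.

With probability at least $1-\varepsilon$, the set of those $\gamma$ that have a kept copy therefore contains a possible value of $\HH$. Each $\gamma$ belongs to this set independently, with probability
\[
1-(1-\pi)^{n_\gamma}\leq1-e^{-2\pi n_\gamma}\leq1-\exp\bigl(-4C_B\log(n/\varepsilon)\,\theta(\gamma)\bigr).
\]
This set is thus stochastically dominated by the support of the Poisson process when $C_0=4C_B$. \qed

\end{document}
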